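# Primitivity of graph C\*-algebras without the uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Tomforde characterized the graphs, of arbitrary cardinality, whose C\*-algebras are primitive. We give a short proof directly from the defining relations. It uses no uniqueness theorem, ideal theory, Morita equivalence or groupoids. We take an explicit irreducible representation on a space of paths and prove that it is faithful by writing down its inverse.

## 1. Introduction

Let $E=(E^0,E^1,r,s)$ be a directed graph with $E^0\neq\emptyset$. No countability or finiteness is assumed. A vertex is a *sink* if it emits no edges, an *infinite emitter* if it emits infinitely many, and *regular* otherwise.

Paths $e_1e_2\cdots$ satisfy $r(e_i)=s(e_{i+1})$. The set $E^*$ of finite paths includes the vertices, as paths of length $0$. We write $v\ge w$ if there is a path from $v$ to $w$. A *cycle* is a path $e_1\cdots e_n$ with $n\geq1$ and $r(e_n)=s(e_1)$. An *exit* for it is an edge $f$ such that $s(f)=s(e_i)$ and $f\ne e_i$ for some $i$.

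The algebra $A=C^*(E)$ is the universal C\*-algebra generated by mutually orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with mutually orthogonal ranges, subject to
$$
s_e^*s_e=p_{r(e)},\qquad s_es_e^*\le p_{s(e)},\qquad p_v=\sum_{s(e)=v}s_es_e^*\quad(v\text{ regular}).
$$
It is *primitive* if it has a faithful irreducible representation. It is *prime* if any two nonzero ideals have nonzero product, or equivalently if $aAb\ne0$ for all nonzero $a,b\in A$.

**Theorem** (Abrams–Tomforde [AT]). *The following are equivalent.*

- **(a)** *$C^*(E)$ is primitive.*
- **(b)** *$C^*(E)$ is prime and $E$ satisfies (CSP) below.*
- **(c)** *$E$ satisfies the following three conditions.*
  - **(L)** *Every cycle has an exit.*
  - **(DD)** *Downward directedness: for all $u,v\in E^0$ there is $w$ with $u\ge w$ and $v\ge w$.*
  - **(CSP)** *Countable separation: there is a countable $X\subseteq E^0$ such that every vertex has a path to a vertex of $X$.*

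### Previous work

The countable case is due to Bates, Hong, Raeburn and Szymański [BHRS, Proposition 4.2]. For topological graphs, Katsura [K, Theorem 10.3 and Proposition 13.1] used his theory of ideals to characterize primeness and to show that topological freeness and a dense orbit imply primitivity.

The Leavitt path algebra analogue of (a)⇔(c) is due to Abrams, Bell and Rangaswamy [ABR]. Steinberg [St] reproved it by constructing a path with dense orbit in the graph groupoid. Irreducible representations on spaces of paths appear in [K], [Ch] and [CS], and are developed for arbitrary graphs by Rangaswamy and Tomforde [RT].

The shortest proof of (c)⇒(a) that I can assemble from this literature takes a path with dense orbit, forms its irreducible representation, and applies the Cuntz–Krieger uniqueness theorem. That theorem says that, under (L), a representation which kills no $p_v$ is faithful.

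The uniqueness theorem carries the analytic difficulty, both in that route and in [AT]. Its usual proof requires an analysis of the AF core, a faithful conditional expectation onto the core, and a compression estimate. Arbitrary graphs are then reached by approximation or through topological graphs.

### What is new

The theorem is not new. The contribution is a complete proof that uses no theorem about graph algebras.

The new step is the inversion formula in Proposition 3, which replaces the uniqueness theorem by one telescoping sum and one intertwining identity. It uses Popescu's Poisson kernel [P]; see [MS, SZ] for versions covering graphs. We move that kernel from Fock space into the irreducible representation itself, by means of nonperiodic paths. I have not found this argument for faithfulness in the literature.

| Step | In [AT] | Here |
|---|---|---|
| Necessity of (CSP) | Bessel's inequality and the description of the ideal generated by $p_v$ | Bessel's inequality |
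| Necessity of (DD) | Saturated hereditary sets and their ideals | $p_uAp_v\ne0$ |
| Necessity of (L) | Morita equivalence and the C\*-algebra of a cycle | A commutative corner |
| Irreducibility | Maximal modular left ideals, then algebraic versus topological irreducibility | An explicit representation |
| Faithfulness | The uniqueness theorem for uncountable graphs | An explicit inverse |

The use of Bessel's inequality and the nested paths in Section 4 are taken from [AT]; compare also [ABR, St]. Lemma 1 is known [CS, RT] and is reproved here. The only background needed is the Gelfand–Naimark theorem, continuous functional calculus, and the standard characterizations of irreducibility.

## 2. Path representations

Put $s_\alpha=s_{e_1}\cdots s_{e_n}$ for $\alpha=e_1\cdots e_n$, and $s_v=p_v$. The relations give $s_e=p_{s(e)}s_ep_{r(e)}$, and $s_e^*s_f=0$ for $e\ne f$. Cancelling factors $s_e^*s_f$ in words in the generators shows that
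$$
A=\overline{\operatorname{span}}\{s_\alpha s_\beta^*:\alpha,\beta\in E^*,\ r(\alpha)=r(\beta)\}.\tag{1}
$$
The $s_\alpha$ of a fixed length $k$ are partial isometries with orthogonal ranges. So in any representation we have Bessel's inequality
$$
\sum_{|\alpha|=k}\|s_\alpha^*\xi\|^2\le\|\xi\|^2.\tag{2}
$$

Call a path *maximal* if it is infinite or ends at a sink. Every finite path extends to a maximal one. If $x=\beta z$ with $\beta\in E^*$, call $z$ a *tail* of $x$.

For a maximal path $x$, let $[x]$ be the set of all paths $\alpha z$, where $\alpha\in E^*$ and $z$ is a tail of $x$. This set is closed under adding or removing a first edge. On $\ell^2([x])$ define
$$
\pi_x(p_v)\delta_y=\begin{cases}\delta_y&s(y)=v,\\0&\text{otherwise,}\end{cases}
\qquad
\pi_x(s_e)\delta_y=\begin{cases}\delta_{ey}&s(y)=r(e),\\0&\text{otherwise.}\end{cases}
$$
These operators satisfy the defining relations. The last relation holds because a maximal path starting at a regular vertex has a first edge. So they define a representation $\pi_x$ of $A$. Taking $x$ to start at $v$ shows that **every $p_v$ is nonzero**.

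**Lemma 1.** *The representation $\pi_x$ is irreducible.*

*Proof.* The range of $\pi_x(s_\beta s_\beta^*)$ is the closed span of the $\delta_y$ such that $y$ begins with $\beta$. Since $x$ is maximal, the intersection of these ranges over the finite initial segments $\beta$ of $x$ is $\mathbb C\delta_x$. Hence any $T$ commuting with $\pi_x(A)$ satisfies $T\delta_x=c\delta_x$ for a scalar $c$. Every basis vector has the form $\delta_{\alpha z}=\pi_x(s_\alpha s_\beta^*)\delta_x$ with $x=\beta z$. So $T=c1$. ∎

## 3. Necessity

**Proof of (a)⇒(b).** Let $A$ act faithfully and irreducibly on $H$. Every nonzero vector is cyclic, so $aA\xi\ne0$ whenever $a\ne0$ and $\xi\ne0$. Taking $\xi$ in the range of a nonzero $b\in A$ shows that $A$ is prime.

Now fix $\xi\ne0$. By (2), the set
$$
X=\{r(\beta):\beta\in E^*,\ s_\beta^*\xi\ne0\}
$$
is countable. For any vertex $v$ we have $p_vA\xi\neq0$. By (1), $p_vs_\alpha s_\beta^*\xi\ne0$ for some $\alpha,\beta$ with the same range. Then $\alpha$ is a path from $v$ to $r(\beta)\in X$. This proves (CSP). ∎

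**Proof of (b)⇒(c).** For vertices $u,v$ we have $p_uAp_v\ne0$. By (1), $p_us_\alpha s_\beta^*p_v\ne0$ for some $\alpha,\beta$ with the same range. These paths start at $u$ and $v$, which proves (DD).

Suppose that $v$ lies on a cycle without exits. Each vertex of the cycle emits exactly one edge. So paths from $v$ stay on the cycle, and $s_\gamma s_\gamma^*=p_{s(\gamma)}$ for every path $\gamma$ along it. Let $\mu$ be the shortest cycle at $v$. Then $s_\mu$ is a unitary of $B=p_vAp_v$, and every path from $v$ to $v$ is a power of $\mu$.

If $\alpha,\beta$ start at $v$ and have the same range, choose a path $\gamma$ from that range back to $v$. Then
$$
s_\alpha s_\beta^*=s_{\alpha\gamma}s_{\beta\gamma}^*=s_\mu^{\,i}(s_\mu^*)^{j}
$$
for some $i,j\ge0$. By (1), $B$ is commutative.

Choose $\zeta\in\mathbb C$ with $\zeta^{|\mu|}=-1$. The universal property gives an automorphism of $A$ that fixes the vertex projections and multiplies each $s_e$ by $\zeta$. It sends $s_\mu$ to $-s_\mu$, so the spectrum of the unitary $s_\mu$ in $B$ has at least two points. Functional calculus gives nonzero $a,b\in B$ with $ab=0$. Then $aAb=aBb=abB=0$, contradicting primeness. This proves (L). ∎

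## 4. Sufficiency

Assume (c). List the set $X$ from (CSP) as $v_1,v_2,\dots$, allowing repetitions. Put $\lambda_1=v_1$. Given $\lambda_n$, apply (DD) to $r(\lambda_n)$ and $v_{n+1}$ to extend $\lambda_n$ to a finite path $\lambda_{n+1}$ with $v_{n+1}\ge r(\lambda_{n+1})$.

The union of the $\lambda_n$ is a finite or infinite path. Extend it, if necessary, to a maximal path $x$. Every vertex has a path to some $v_n$, and hence to a vertex on $x$. Therefore
$$
\text{every finite path extends to a member of }[x].\tag{3}
$$
By Lemma 1, it remains to prove that $\pi_x$ is faithful. We use only (L) and (3).

Call a path *periodic* if it equals $\mu^\infty=\mu\mu\cdots$ for a cycle $\mu$. Finite paths are nonperiodic, and a nonperiodic path is allowed to have a periodic tail.

**Lemma 2.** *Every finite path $\lambda$ extends to a nonperiodic member of $[x]$.*

*Proof.* Extend $\lambda$ to $y\in[x]$ by (3). We are done unless $y=\mu^\infty$. In that case, replacing $\mu$ by a power, we may assume that $\mu$ begins with $\lambda$.

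Follow $\mu$ once, continue along $\mu$ as far as an exit, take the exit, and extend by (3) to $y'\in[x]$. Then $y'$ begins with $\mu$, and $y'\ne y$. Since $y$ and $y'$ have a common tail, the edges of $y'$ satisfy $y'_{i+|\mu|}=y'_i$ for all large $i$. If $y'$ were periodic, this would hold for all $i$, since we could add to $i$ a large multiple of the period. That would force $y'=\mu^\infty=y$. So $y'$ is nonperiodic. ∎

Represent $A$ faithfully and nondegenerately on some Hilbert space $H$, so that $H=\bigoplus_vp_vH$.

**Proposition 3.** *There are isometries $V_n:H\to\ell^2([x])\otimes H$ such that, in norm,*
$$
a=\lim_{n\to\infty}V_n^*\,(\pi_x(a)\otimes1)\,V_n\qquad\text{for every }a\in A.
$$
*In particular, $\pi_x$ is faithful.*

*Proof.* Choose $t_n\in(0,1)$ with $t_n\to1$. By Lemma 2, choose for each vertex $v$ and each $n$ a nonperiodic path $y_{v,n}\in[x]$ starting at $v$. If $v$ is an infinite emitter, choose $y_{v,1},y_{v,2},\dots$ with distinct first edges. In Steps 1 and 2 we fix $n$ and write $t,y_v,V$ for $t_n,y_{v,n},V_n$.

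*Step 1: the isometry.* Let $R$ be the projection of $H$ onto $\bigoplus_es_eH$, and put $D=(1-t^2R)^{1/2}$. Both $R$ and $D$ commute with every $p_v$, and
$$
\|D\eta\|^2=\|\eta\|^2-t^2\sum_{e\in E^1}\|s_e^*\eta\|^2\qquad(\eta\in H).\tag{4}
$$
Define
$$
V\xi=\sum_{\alpha\in E^*}t^{|\alpha|}\;\delta_{\alpha y_{r(\alpha)}}\otimes Ds_\alpha^*\xi.\tag{5}
$$

The terms indexed by distinct paths $\alpha,\beta$ are orthogonal:

- If $r(\alpha)\ne r(\beta)$, the second factors lie in the orthogonal spaces $p_{r(\alpha)}H$ and $p_{r(\beta)}H$.
- If $r(\alpha)=r(\beta)=v$, then $\alpha y_v\ne\beta y_v$. Otherwise one of $\alpha,\beta$ would extend the other by a cycle $\mu$, giving $y_v=\mu y_v$ and hence $y_v=\mu^\infty$.

Put $m_k=\sum_{|\alpha|=k}\|s_\alpha^*\xi\|^2$. Then $m_0=\|\xi\|^2$, and $m_k\le\|\xi\|^2$ by (2). Apply (4) with $\eta=s_\alpha^*\xi$. The squared norms of the terms of (5) add up to
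$$
\sum_{k\ge0}\bigl(t^{2k}m_k-t^{2k+2}m_{k+1}\bigr)=m_0=\|\xi\|^2.
$$
So (5) converges and defines an isometry.

*Step 2: intertwining.* Write $\rho(a)=\pi_x(a)\otimes1$. Both $\rho(p_v)V\xi$ and $Vp_v\xi$ consist of the terms of (5) with $s(\alpha)=v$. Thus $\rho(p_v)V=Vp_v$.

Now let $e$ be an edge and $v=s(e)$. The operator $\rho(s_e^*)$ kills all terms of (5) except possibly those with $\alpha=e\beta$ or $\alpha=v$. It sends the term with $\alpha=e\beta$ to
$$
t^{|\beta|+1}\,\delta_{\beta y_{r(\beta)}}\otimes Ds_\beta^*s_e^*\xi.
$$
These vectors sum to $tVs_e^*\xi$, because $s_\beta^*s_e^*=0$ unless $s(\beta)=r(e)$. Hence
$$
\rho(s_e^*)V\xi=t\,Vs_e^*\xi+\pi_x(s_e^*)\delta_{y_v}\otimes Dp_v\xi.\tag{6}
$$

*Step 3: the limit.* The vertex $v=s(e)$ is not a sink. If it is regular, then $Rp_v=p_v$, so the last term of (6) has norm at most $(1-t_n^2)^{1/2}\|\xi\|$. If it is an infinite emitter, that term is zero for large $n$, since $y_{v,n}$ begins with $e$ for at most one $n$. Therefore
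$$
\|\rho(b)V_n-V_nb\|\longrightarrow0
$$
whenever $b$ is a vertex projection or some $s_e^*$. This property passes to products, so it holds for every $b=s_\alpha^*$. Consequently, in norm,
$$
V_n^*\rho(s_\alpha s_\beta^*)V_n
=\bigl(\rho(s_\alpha^*)V_n\bigr)^*\bigl(\rho(s_\beta^*)V_n\bigr)
=s_\alpha V_n^*V_ns_\beta^*+o(1)
=s_\alpha s_\beta^*+o(1).
$$
The maps $a\mapsto V_n^*\rho(a)V_n$ are linear contractions, so by (1) the convergence extends to all $a\in A$. ∎

Thus $\pi_x$ is faithful and irreducible. This proves (c)⇒(a) and completes the proof of the theorem. ∎

**Remark.** A reader who grants the uniqueness theorem, as [AT] does, can stop at (3), which gives $\pi_x(p_v)\ne0$ for every $v$. Lemma 2 and Proposition 3 are all that is needed to dispense with that theorem.
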